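\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\mathsc}[1]{{\normalfont\textsc{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\poly}{\mathsc{Poly}}
\newcommand{\braid}{\mathsc{Braid}}
\newcommand{\sym}{\mathsc{Sym}}
\newcommand{\ncpart}{\mathsc{NCPart}}
\newcommand{\tw}{\mathsc{Tw}}
\newcommand{\Min}{\mathsc{Min}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\desc}{\operatorname{desc}}
\newcommand{\one}{\mathbf{1}}

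\begin{document}

\title[Nonpositive Curvature for Polynomials and Braids]{Nonpositive Curvature for\\ Polynomials and Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article proves that the $d$-strand braid group is a $\cat(0)$ group if and only if the dual braid complex, with its orthoscheme metric, is locally $\cat(0)$. The conjecture of Brady and McCammond is therefore equivalent, for each $d$, to the question of Charney that it was designed to answer. The reason is rigidity. In any geometric action on a $\cat(0)$ space, the translation vectors of the Dehn twists are determined modulo the center and up to scale, and the orthoscheme complex of the noncrossing partition lattice reappears in the asymptotic cone.

We also disprove the stronger conjecture of Dougherty and McCammond that the space of monic centered complex polynomials of degree $d$ is $\cat(0)$ in its stratified Euclidean metric. It is $\cat(0)$ exactly when $d\leq 3$. For $d\geq 4$ neither the branched rectangle complex nor the branched annulus complex is locally $\cat(0)$.
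\end{abstract}

\maketitle

\section*{Introduction}

Let $\poly_d$ be the space of monic complex polynomials of degree $d$ up to precomposition with a translation, and for $U\subset\C$ let $\poly_d(U)$ consist of those with all $n=d-1$ critical values in $U$. Dougherty and McCammond \cite{DM} give $\poly_d$ a \emph{stratified Euclidean metric}, in which a path of polynomials is as long as the path that its critical values trace in $\C^n/\sym_n$. When $U$ is an interval they recover the orthoscheme complex $|\ncpart_d|$ of the noncrossing partition lattice. When $U$ is a circle they recover the \emph{dual braid complex} $K_d$, a finite classifying space for the braid group $\braid_d$ \cite{Brady,BrMc}. This leads to three assertions, each of which implies the next.
\begin{enumerate}
\item[(i)] The space $\poly_d$ is $\cat(0)$ \cite[Conjecture~1]{DM}.
\item[(ii)] The complex $K_d$ is locally $\cat(0)$ \cite[Conjecture~8.4]{BrMc}.
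\item[(iii)] The group $\braid_d$ is a \emph{$\cat(0)$ group}: it acts \emph{geometrically} (properly, cocompactly and by isometries) on some proper $\cat(0)$ space \cite{Charney}.
\end{enumerate}
Dougherty and McCammond also conjecture that (ii) implies (i) \cite[Conjecture~2]{DM}. In this article we settle both converses. The first one is false and the second one is true.

The failure can be seen in a single example. The quartic $p(z)=z^4-\frac{4}{\sqrt3}z^3+1$ has critical values $1,1,-2$, so it lies at distance $\sqrt6$ from $z^4$. Rotating the roots of a quartic by a primitive fifth root of unity is an isometry of $\poly_4$ that fixes only $z^4$. In a $\cat(0)$ space such an isometry would have to move $p$ at least as far as a planar rotation through $2\pi/5$ does, namely $2\sqrt6\sin(\pi/5)\approx 2.88$. But there is an explicit path of length $\sqrt{12-6\cos(\pi/5)}\approx 2.67$ from $p$ to one of its rotated copies. The same defect occurs in every higher degree.

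\begin{mainthm}[Polynomials: Theorem~\ref{thm:polynomials}]\label{main:polynomials}
The space $\poly_d$ is $\cat(0)$ if and only if $d\leq 3$. If $d\geq 4$ and $U$ is the plane, a closed rectangle or a closed annulus, then $\poly_d(U)$ is not locally $\cat(0)$.
\end{mainthm}

Thus Conjecture~1 of \cite{DM} fails for every $d\geq4$. Since $K_d$ is locally $\cat(0)$ for $d\leq 7$ \cite{BrMc,HKS,Jeong}, Conjecture~2 fails as well.

It is natural to wonder whether (ii) is also stronger than it needs to be. It concerns one metric on one complex, while (iii) allows any space at all, of any dimension, polyhedral or not. Our main result says that this freedom is of no use.

\begin{mainthm}[Braid groups: Theorem~\ref{thm:braids}]\label{main:braids}
For each $d$, the braid group $\braid_d$ is a $\cat(0)$ group if and only if the dual braid complex $K_d$ with the orthoscheme metric is locally $\cat(0)$, if and only if $|\ncpart_d|$ is $\cat(0)$.
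\end{mainthm}

Elder and McCammond gave an algorithm that decides whether a finite piecewise Euclidean complex is locally $\cat(0)$ \cite{EM}, so there is an algorithm that takes $d$ and decides whether $\braid_d$ is a $\cat(0)$ group. Also, a single closed geodesic of length less than $2\pi$ in the diagonal link of $|\ncpart_d|$ would now show that no braid group on $d$ or more strands is a $\cat(0)$ group.

Theorem~\ref{main:braids} rests on two rigidity theorems. Let $\Gamma_d$ be the quotient of $\braid_d$ by its center, and let $S$ be the plane with $d$ punctures, equipped with a complete hyperbolic metric of finite area. A simple closed geodesic $c$ that encloses $k$ punctures determines a Dehn twist $T_c\in\Gamma_d$. It also determines a function $v_c\in L^2(S)$, the function of mean zero that is constant on each side of $c$ and is lower by $k$ on the inside. In a geometric action on a $\cat(0)$ space, commuting twists translate a common flat, so their translation vectors have an inner product.

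\begin{mainthm}[Twists: Theorem~\ref{thm:twists}]\label{main:twists}
If $d\geq4$ and $\Gamma_d$ acts geometrically on a $\cat(0)$ space, then there is a constant $\kappa>0$ such that $\langle T_c,T_{c'}\rangle=\kappa\langle v_c,v_{c'}\rangle$ whenever $c$ and $c'$ are disjoint or equal.
\end{mainthm}

The \emph{twist cone} $\tw$ consists of the functions on $S$ that are locally constant off some multicurve, with the length metric induced from $L^2(S)$ (Definition~\ref{def:twist-cone}). Write $\tw^0$ for those of mean zero.

\begin{mainthm}[Cones: Theorem~\ref{thm:cones}]\label{main:cones}
If $d\geq4$ and $\Gamma_d$ acts geometrically on a $\cat(0)$ space $E$, then $\tw^0$ is isometric to a convex subset of an asymptotic cone of $E$. In particular, $\tw$ is $\cat(0)$.
\end{mainthm}

The complex $|\ncpart_d|$ sits inside $\tw$, and the last step in the proof of Theorem~\ref{main:braids} shows that the cone it spans is cut out by convex functions.

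\subsection*{Connections to the literature}
Assertion (ii) was proved by Brady and McCammond for $d\leq5$ \cite{BrMc}, by Haettel, Kielak and Schwer for $d=6$ \cite{HKS}, and by Jeong for $d=7$ \cite{Jeong}. See \cite{DR,PV} for recent accounts. Charney's question was posed for all Artin groups, and a counterexample with $116$ generators has been announced in \cite{OpenAI}.

The closest precedent for Theorems~\ref{main:braids} and~\ref{main:twists} is the work of Crisp and Paoluzzi \cite{CP}, who showed that $\Gamma_4$ has essentially only one $2$-dimensional $\cat(0)$ structure. We restrict neither the number of strands nor the dimension. Barr\'e and Pichot \cite{BP} showed that a finite-index subgroup of $\Gamma_4$ can have a different structure.

Several of our tools have a history. Kapovich and Leeb \cite{KL} and Bridson \cite{Bridson} constrained actions of mapping class groups by using translation along the axis of a Dehn twist as a homomorphism on its centralizer. Crisp \cite{Crisp} constrained the angles between commuting isometries by using loops in the Tits boundary. Our description of the asymptotic cone comes from Behrstock and Minsky \cite{BeMi}. The convex functions in Section~\ref{sec:braids} are relatives of the pull-tight functions of Panov and Petrunin \cite{PP}, which are defined on a different space. Finally, Lemma~\ref{lem:fivefold} is an instance of the Wirtinger inequalities of Gromov \cite{Gromov}.

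\subsection*{Generalizations and conjectures}
We do not decide whether every braid group is a $\cat(0)$ group. We do show that the answer is yes exactly when the twist cones of punctured spheres are $\cat(0)$. The twist cone is defined for other surfaces too, which suggests a broader statement.

\begin{conj}
The twist cone of every orientable hyperbolic surface of finite area is $\cat(0)$.
\end{conj}

The proof of Theorem~\ref{main:twists} uses conjugacies in the full braid group, and we do not know whether Theorem~\ref{main:braids} extends to subgroups of finite index.

\subsection*{Structure of the article}
There are two parts, which can be read independently. Part~\ref{part:poly} concerns polynomials and proves Theorem~\ref{main:polynomials}. Part~\ref{part:braids} introduces the twist cone, proves Theorems~\ref{main:twists} and~\ref{main:cones}, and deduces Theorem~\ref{main:braids}. We follow \cite{BH} for standard facts about $\cat(\kappa)$ spaces.

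\part{Spaces of Polynomials}\label{part:poly}

\section{Quartics and Theorem~\ref{main:polynomials}}\label{sec:poly}

This section compares a lower bound on displacement, valid in every $\cat(0)$ space, with an explicit path of quartics. We start with the degrees where nothing goes wrong.

\begin{example}[Low degrees]\label{ex:low}
The space $\poly_1$ is a point and $\poly_2$ is a Euclidean plane. The cubic $z^3-3a^2z+b$ has critical values $b\pm2a^3$. The numbers $a^2$ and $b$ are global coordinates on $\poly_3$, and the squared length element is $2|db|^2+8|d(a^3)|^2$. Thus $\poly_3$ is the product of a plane and a Euclidean cone of angle $3\pi$, and it is $\cat(0)$.
\end{example}

\begin{defn}[Rotations and dilations]\label{def:rotations}
For a nonzero $\lambda\in\C$ let $(\lambda\cdot p)(z)=\lambda^dp(z/\lambda)$. This multiplies critical points by $\lambda$ and critical values by $\lambda^d$, so it multiplies distances in $\poly_d$ by $|\lambda|^d$. Letting $\lambda$ decrease from $1$ to $0$ moves the critical values $u_1,\ldots,u_n$ of $p$ straight to the origin. Hence $\dist(z^d,p)^2=\sum|u_i|^2$.
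\end{defn}

\begin{lem}[Fivefold symmetry]\label{lem:fivefold}
Let $g$ be an isometry of order $5$ of a complete $\cat(0)$ space, and suppose that $g$ has only one fixed point $o$. Then $\dist(x,gx)\geq2\sin(\pi/5)\dist(x,o)$ for every $x$.
\end{lem}

\begin{proof}
The function $y\mapsto\sum_{i\in\Z/5}\dist(y,g^ix)^2$ has a unique minimizer. It is fixed by $g$, so it is $o$. By Reshetnyak's majorization theorem \cite{Reshetnyak}, there is a convex planar polygon with vertices $y_i$ and sides of length $\dist(x,gx)$ which admits a $1$-Lipschitz map sending $y_i$ to $g^ix$. Let $\bar y$ be the average of the $y_i$. Comparing $o$ with the image of $\bar y$ gives
\[
5\dist(x,o)^2\leq\sum_i|y_i-\bar y|^2\leq\frac{\sum_i|y_i-y_{i+1}|^2}{4\sin^2(\pi/5)}=\frac{5\dist(x,gx)^2}{4\sin^2(\pi/5)}.
\]
The second inequality holds because $4\sin^2(\pi/5)$ is the least positive eigenvalue of the Laplacian of a $5$-cycle.
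\end{proof}

\begin{lem}[A short path]\label{lem:short-path}
Let $p(z)=z^4-\frac4{\sqrt3}z^3+1$ and let $\zeta=e^{6\pi i/5}$. There is a path in $\poly_4$ from $p$ to $\zeta\cdot p$ whose squared length is $12-6\cos(\pi/5)$.
\end{lem}

\begin{proof}
Consider the quartics $q_y(z)=z^4+\frac43(y-1)z^3-2yz^2$. The critical points of $q_y$ are $0$, $1$ and $-y$, and the corresponding critical values are
\[
0,\qquad-\tfrac13(2y+1),\qquad-\tfrac13y^3(y+2).
\]
We first find a curve on which the ratio $w=y^3(y+2)/(2y+1)$ has constant argument. For $y=\rho e^{i\theta}$ with $\rho>0$ and $0\leq\theta\leq\pi/2$, take the continuous branch of $\arg w$ that vanishes at $\theta=0$. Then
\[
\frac{\partial}{\partial\theta}\arg w=\Re\frac{yw'(y)}{w(y)}=3+\Re\frac{y}{y+2}-\Re\frac{2y}{2y+1}>2 .
\]
So for each $\rho$ there is a unique $\theta(\rho)$ with $\arg w=4\pi/5$, and it depends smoothly on $\rho$. As $\rho\to\infty$ we have $\arg w-3\theta\to0$, so $\theta(\rho)\to4\pi/15$. Since $w'\neq0$ along this curve, $|w|$ increases strictly from $0$ to $\infty$. We can therefore parameterize the curve by $s=|w|/(1+|w|)\in(0,1)$.

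Define $\lambda$ along the curve by
\[
|\lambda|^4=\frac{9}{|2y+1|+|y^3(y+2)|},\qquad\arg\lambda=-\tfrac14\arg(2y+1).
\]
The quartic $\lambda\cdot q_y$ has critical points $0,\lambda,-\lambda y$ and critical values $0$, $-3(1-s)$, $-3se^{4\pi i/5}$. Add a constant so that the critical values sum to zero, and call the result $p_s$. Its critical values are the coordinates of
\[
(1-s)\,(1,-2,1)+s\,e^{4\pi i/5}\,(1,1,-2).
\]
This is a straight segment of squared length $12+6\cos(4\pi/5)=12-6\cos(\pi/5)$.

It remains to identify the endpoints. A monic polynomial is determined, continuously, by its critical points and one critical value. As $s\to0$ we have $y\to0$ and $\lambda\to\sqrt3$. The limit has a double critical point at $0$ with value $1$ and a simple critical point at $\sqrt3$, so it is $p$. As $s\to1$ we have $\lambda\to0$, $|\lambda y|\to\sqrt3$ and $\arg(\lambda y)\to\frac34\cdot\frac{4\pi}{15}=\frac\pi5$. The limit has a double critical point at $0$ with value $e^{4\pi i/5}=\zeta^4$ and a simple critical point at $-\sqrt3e^{\pi i/5}=\sqrt3\,\zeta$, so it is $\zeta\cdot p$.
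\end{proof}

\begin{thm}[Theorem~\ref{main:polynomials}]\label{thm:polynomials}
The space $\poly_d$ is $\cat(0)$ if and only if $d\leq 3$. If $d\geq 4$ and $U$ is the plane, a closed rectangle or a closed annulus, then $\poly_d(U)$ is not locally $\cat(0)$.
\end{thm}

\begin{proof}
Example~\ref{ex:low} covers $d\leq3$. On $\poly_4$, the rotation by $\zeta$ sends the centered quartic $z^4+az^2+bz+c$ to $z^4+\zeta^2az^2+\zeta^3bz+\zeta^4c$. It has order $5$ and fixes only $z^4$. If the complete space $\poly_4$ were $\cat(0)$, then Lemmas~\ref{lem:fivefold} and~\ref{lem:short-path} would give
\[
12-6\cos(\pi/5)\geq24\sin^2(\pi/5)=12-12\cos(2\pi/5).
\]
This is false, because $\cos(\pi/5)=\frac{\sqrt5+1}4$ exceeds $2\cos(2\pi/5)=\frac{\sqrt5-1}2$.

Now let $d\geq4$, and let $f\in\poly_d$ have one critical point of multiplicity $3$ and $d-4$ simple ones. By the versal unfolding theorem \cite[Section~8]{AGV}, each polynomial near $f$ can be written near the triple point as $t^4+at^2+bt+c$, where $a,b,c$ and the local coordinate $t$ depend holomorphically on the polynomial. Recording this quartic and the other $d-4$ critical values defines a holomorphic map from a neighborhood of $f$ to $\poly_4\times\C^{d-4}$. Its derivative at $f$ takes a polynomial of degree at most $d-2$ to its classes in the local factors of $\C[z]/(f')$, so it is invertible. The map respects critical values, and hence lengths of paths, so it is an isometry on a small ball.

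After a dilation and the addition of a constant, we may assume that the critical values of $f$ lie in the interior of $U$. For the annulus, which is obtained in \cite{DM} by gluing two sides of a rectangle, we place them in the interior of that rectangle. If $\poly_d(U)$ were locally $\cat(0)$, then a ball about $(z^4,0)$ in $\poly_4\times\C^{d-4}$ would be $\cat(0)$. By dilation the whole product would be $\cat(0)$, and so would its factor $\poly_4$.
\end{proof}

\part{Braid Groups}\label{part:braids}

The aim of this part is to find the noncrossing partition complex inside an arbitrary $\cat(0)$ model of the braid group. Section~\ref{sec:twist-cone} defines the twist cone. Section~\ref{sec:twists} determines the flats spanned by Dehn twists, and Section~\ref{sec:cones} shows that their union is convex in the asymptotic cone. Section~\ref{sec:braids} passes from the twist cone to noncrossing partitions.

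\section{Curves and Twist Cones}\label{sec:twist-cone}

Let $d\geq3$ and let $S$ be $\C$ with the $d^{th}$ roots of unity removed. Fix a complete hyperbolic metric of finite area on $S$. It has $d+1$ cusps, including the one at $\infty$. We begin with the smallest case.

\begin{example}[Three punctures]
When $d=3$, any two simple closed geodesics cross, and each one cuts $S$ into two pairs of pants. The functions that are constant on these two pairs of pants form a plane, and all such planes share the line of constant functions. Their union is the twist cone. Three of the curves surround a side of the triangle of punctures. The functions that are lower inside one of these curves form three half-planes with a common boundary, and those with values in $[0,1]$ form the three triangles of $|\ncpart_3|$.
\end{example}

\begin{defn}[Curves and flats]
A \emph{curve} is a simple closed geodesic in $S$. Its \emph{inside} is the side away from $\infty$, and it is a \emph{$k$-curve} if there are $k$ punctures inside. A \emph{multicurve} $\sigma$ is a possibly empty set of disjoint curves, and its \emph{pieces} are the components of $S\setminus\sigma$. Give $L^2(S)$ the inner product $\frac1{2\pi}\int fg\,dA$, so that the indicator function of a pair of pants is a unit vector. The \emph{flat} $F_\sigma\subset L^2(S)$ is the space of real functions that are constant on each piece of $\sigma$. The \emph{jump} of such a function at $c\in\sigma$ is its value just outside $c$ minus its value just inside, and its \emph{support} is the set of curves with a nonzero jump.
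\end{defn}

\begin{defn}[Twist cone]\label{def:twist-cone}
The \emph{twist cone} is $\tw=\bigcup_\sigma F_\sigma$. A \emph{chain} is a path made of finitely many line segments, each in some flat, and the distance between two points is the infimum of the lengths of the chains joining them. Let $\tw_\sigma=\bigcup_{\sigma'\supset\sigma}F_{\sigma'}$, with the metric defined by chains in these flats. Splitting off the constants gives an isometry $\tw=\R\times\tw^0$, where $\tw^0$ consists of the functions of mean zero. For a $k$-curve $c$, let $v_c\in\tw^0$ be the function with support $\{c\}$ and jump $k$.
\end{defn}

\begin{rem}[Inner products]\label{rem:inner}
The vectors $v_c$ with $c\in\sigma$ are a basis of $F_\sigma\cap\tw^0$. The inside of a $k$-curve has area $2\pi(k-1)$. So for a $j$-curve $c$ and a $k$-curve $c'$ that do not cross, with $j\leq k$,
\[
\langle v_c,v_{c'}\rangle=\epsilon\,jk(j-1)-\frac4{d-1}\binom j2\binom k2,
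\]
where $\epsilon=1$ if $c$ is inside or equal to $c'$, and $\epsilon=0$ otherwise.
\end{rem}

\begin{lem}[Local structure]\label{lem:local}
If $H\in\tw$ has support $\sigma$, then subtracting $H$ is an isometry from a small ball about $H$ in $\tw$ to a ball about $0$ in $\tw_\sigma$. If $\tw$ is $\cat(0)$, then each $\tw_\sigma$ is $\cat(0)$ and each geodesic segment in $\tw$ is a chain.
\end{lem}

\begin{proof}
Each jump is $\sqrt2$-Lipschitz on every flat. Hence a short chain that starts near $H$ keeps $\sigma$ in its support, which proves the first claim. Suppose that $\tw$ is $\cat(0)$. Then a ball about $0$ in $\tw_\sigma$ is $\cat(0)$, and so is all of $\tw_\sigma$ by dilation. Segments in flats are geodesics, since no chain is shorter than the $L^2$ distance between its ends. Every point near $H$ shares a flat with $H$, so a geodesic through $H$ is straight for a short time on each side of $H$. By compactness it is a chain.
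\end{proof}

\begin{defn}[Noncrossing cone]\label{def:nc-cone}
A curve is \emph{round} if it is isotopic to the boundary of a thin neighborhood of the Euclidean convex hull of a set of punctures. The \emph{noncrossing cone} $Y\subset\tw$ consists of the functions whose support is made of round curves with positive jumps.

For $\lambda\in\ncpart_d$, let $A_\lambda$ be the union of the insides of the round curves about its nonsingleton blocks, with $A_\lambda=S$ when there is only one block. Its area is $2\pi$ times the rank of $\lambda$, and $Y$ consists of the functions all of whose sublevel sets have this form. A maximal chain $\lambda_0<\cdots<\lambda_n$ cuts $S$ into $n$ pairs of pants $A_{\lambda_i}\setminus A_{\lambda_{i-1}}$, and it contributes to $Y$ the functions that take values $u_1\leq\cdots\leq u_n$ on them, with the Euclidean metric in the $u_i$. Thus the functions in $Y$ with values in $[0,1]$ form the orthoscheme complex $|\ncpart_d|$. With its own length metric, $Y$ is the product of $\R$ and the Euclidean cone over the \emph{diagonal link} $L_d$, the link of the edge of $|\ncpart_d|$ that joins its least and greatest elements.
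\end{defn}

\section{Twists and Theorem~\ref{main:twists}}\label{sec:twists}

In this section and the next, $d\geq4$ and $\Gamma_d$ acts geometrically on a proper $\cat(0)$ space $E$. Recall that $\Gamma_d$ has index $d+1$ in the mapping class group of $S$. We first reduce the inner products of twists to three parameters (\ref{subsec:parameters}), and then use two pentagons in the boundary of $E$ to eliminate one of them (\ref{subsec:pentagons}).

\subsection{Translation vectors}\label{subsec:parameters}

\begin{defn}[Translation vectors]\label{def:translation}
The twists about the curves of a multicurve $\sigma$ generate a free abelian group $\Z^\sigma$. By the Flat Torus Theorem \cite[II.7.1]{BH}, its minimal set is a closed convex subspace $\Min(\sigma)=E_\sigma\times\R^\sigma$, and $\Z^\sigma$ acts trivially on $E_\sigma$ and as a lattice of translations on $\R^\sigma$. We use the same symbol $T_c$ for a twist and its translation vector. The inner product $\langle T_c,T_{c'}\rangle$ is determined by translation lengths, so it is independent of $\sigma$ and invariant under conjugation. The centralizer of $\Z^\sigma$ preserves the splitting and acts on $\R^\sigma$ by translations. Taking $\sigma=\{c\}$, we obtain a homomorphism $\chi_c$ from the centralizer of $T_c$ to $\R$ with $\chi_c(T_{c'})=\langle T_c,T_{c'}\rangle$.
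\end{defn}

\begin{lem}[Centralizers]\label{lem:centralizers}
Let $A\subset\Gamma_d$ be finite and let $R\geq0$. The centralizer $Z(A)$ acts cocompactly on the closed convex set $\{x\mid\dist(x,ax)\leq R\text{ for all }a\in A\}$.
\end{lem}

\begin{proof}
This is standard. Write a point of the set as $gx$ with $x$ in a fixed compact set. By properness there are finitely many possibilities for the tuple $(g^{-1}ag)_{a\in A}$, so $g$ lies in one of finitely many cosets $Z(A)g_i$.
\end{proof}

In particular $Z(\Z^\sigma)$ acts cocompactly on $\Min(\sigma)$, and $Z(\Z^\sigma)/\Z^\sigma$ acts geometrically on $E_\sigma$ \cite[II.6.10]{BH}.

\begin{lem}[Three parameters]\label{lem:parameters}
There is a polynomial $g(k)=a_0+a_1k+a_2\binom k2$ with $g(d)=0$ and the following property. For a $j$-curve $c$ and a $k$-curve $c'$ that do not cross, with $j\leq k$,
\[
\langle T_c,T_{c'}\rangle=
\begin{cases}
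\binom j2\,g(k)&\text{if $c$ is inside or equal to $c'$,}\\[2pt]
\binom j2\binom k2\,a_2&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Let $A_{ij}$ be the usual pure braid generators. The full twist on the first $k$ strands is $t_k=\prod_{j=2}^k(A_{1j}A_{2j}\cdots A_{j-1,j})$. The elements $A_{1j}A_{2j}$ with $j\geq3$ commute with $t_2=A_{12}$, and they are conjugate to one another by braids on the last $d-2$ strands. The same is true of the $A_{ij}$ with $3\leq i<j$. So if $\chi$ is the homomorphism associated with $t_2$, then
\[
g(k):=\chi(t_k)=\chi(A_{12})+(k-2)\chi(A_{13}A_{23})+\binom{k-2}2\chi(A_{34}).
\]
This has the stated form with $a_2=\chi(A_{34})$, and $g(d)=0$ because $t_d$ is trivial in $\Gamma_d$. By conjugacy, the first formula holds when $j=2$, and the second holds when $j=k=2$.

The braids supported inside a $j$-curve $c$ form a homomorphic image of $\braid_j$, and any homomorphism from $\braid_j$ to a real vector space is proportional to the exponent sum. Its value on $T_c$ is therefore $\binom j2$ times its value on the twist about a $2$-curve inside $c$. Applying this to $\chi_{c'}$ gives the first formula, and applying it once for each curve gives the second.
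\end{proof}

\subsection{Pentagons}\label{subsec:pentagons}
Let $\sigma$ consist of the curves of $t_4,\ldots,t_{d-1}$, so that $\sigma$ is empty when $d=4$. One of its pieces contains the first four punctures, and the others are pairs of pants.

\begin{defn}[Two angles]\label{def:angles}
Consider the round curves about the sets
\[
\{1,2\},\quad\{1,2,3\},\quad\{2,3\},\quad\{2,3,4\},\quad\{3,4\},
\]
in this cyclic order. Consecutive curves are disjoint and the other pairs cross. For each of these curves, let $\overline T_c$ be the component of $T_c$ orthogonal to $\R^\sigma$, which is the translation vector for the action of $T_c$ on $E_\sigma$. Consecutive vectors are linearly independent. By Lemma~\ref{lem:parameters} the four nested pairs make a common angle $\alpha\in(0,\pi)$. Let $\beta\in(0,\pi)$ be the angle for the remaining pair, $\{3,4\}$ and $\{1,2\}$.
\end{defn}

\begin{lem}[Cosines]\label{lem:cosines}
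We have $\alpha<\pi/2$, and
\[
\cos^2\alpha=\frac{a_0+2a_1}{5a_0+8a_1},\qquad\cos\beta=1-6\cos^2\alpha.
\]
\end{lem}

\begin{proof}
The translation action of $\braid_4$ on $\R^\sigma$ is proportional to the exponent sum, and the translation vector of $t_4$ lies in $\R^\sigma$ and has squared length $6g(4)$. So the twist about a $j$-curve in our list projects to $\frac16\binom j2t_4$, and
\[
\langle\overline T_c,\overline T_{c'}\rangle=\langle T_c,T_{c'}\rangle-\tfrac16\tbinom j2\tbinom k2\,g(4).
\]
The parameter $a_2$ cancels. The squared length of $\overline T_c$ is $\frac16(5a_0+8a_1)$ for a $2$-curve and $\frac32(a_0+2a_1)$ for a $3$-curve, so both numbers are positive. The inner product is $\frac12(a_0+2a_1)>0$ for a nested pair and $-\frac16(a_0+4a_1)$ for the remaining pair. The formulas follow.
\end{proof}

\begin{lem}[Two pentagons]\label{lem:pentagons}
We have $4\alpha+\beta\geq2\pi$ and $2\alpha\geq\beta$.
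\end{lem}

\begin{proof}
The boundary $\partial E_\sigma$ is $\cat(1)$ in the angular metric \cite[II.9.13]{BH}. For each of the five curves $c$, choose one of the two endpoints of an axis of $T_c$ in $E_\sigma$. Consecutive twists span a flat plane, and the shorter arcs in the boundaries of these planes join the five chosen points into a loop.

We claim that this loop is a local geodesic. Consider the corner at $c$, with neighboring curves $c'$ and $c''$. Both arcs at this corner lie in the boundary of the convex subspace $E_{\sigma\cup c}\times\R\subset E_\sigma$. This boundary is the spherical suspension of $\partial E_{\sigma\cup c}$. The corner is a pole, and the arcs follow the meridians through an endpoint of $T_{c'}$ and an endpoint of $T_{c''}$. Every piece of $\sigma\cup c$ is a pair of pants except for one four-holed sphere, in which $c'$ and $c''$ are distinct curves. Thus the group $Z(\Z^{\sigma\cup c})/\Z^{\sigma\cup c}$ is virtually free, and the images of $T_{c'}$ and $T_{c''}$ have infinite order and no common nontrivial power. Since this group acts geometrically on $E_{\sigma\cup c}$, that space is Gromov hyperbolic and the two endpoints are distinct. They are then joined by a geodesic line, so their angular distance is $\pi$. This proves the claim.

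A closed local geodesic in a $\cat(1)$ space has length at least $2\pi$. If we choose the five attracting endpoints, the length is $4\alpha+\beta$. If we switch to the repelling endpoint for $\{1,2\}$, the length is $3\alpha+(\pi-\alpha)+(\pi-\beta)$.
\end{proof}

\begin{thm}[Theorem~\ref{main:twists}]\label{thm:twists}
There is a constant $\kappa>0$ such that $\langle T_c,T_{c'}\rangle=\kappa\langle v_c,v_{c'}\rangle$ whenever $c$ and $c'$ are disjoint or equal.
\end{thm}

\begin{proof}
Let $x=\cos^2\alpha>0$. Lemma~\ref{lem:pentagons} gives $6\alpha\geq2\pi$, so $x\leq\frac14$. It also gives $0<2\pi-4\alpha\leq\beta<\pi$, so $\cos\beta\leq\cos4\alpha$. By Lemma~\ref{lem:cosines} this reads $1-6x\leq8x^2-8x+1$, and so $x\geq\frac14$. Hence $x=\frac14$, which means that $a_0=0$. Now $g(d)=0$ gives $a_2=-2a_1/(d-1)$. Comparing Lemma~\ref{lem:parameters} with Remark~\ref{rem:inner} proves the theorem with $\kappa=a_1/2$, and this is positive because $T_c\neq0$.
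\end{proof}

\section{Asymptotic Cones and Theorem~\ref{main:cones}}\label{sec:cones}

Rescale $E$ so that $\kappa=1$. The flats spanned by twists now have the same shapes as the flats of $\tw^0$, and it remains to rule out shortcuts between them. We recall the structure of the asymptotic cone (\ref{subsec:regions}) and then follow a geodesic through it (\ref{subsec:geodesics}).

\subsection{Product regions}\label{subsec:regions}

\begin{defn}[Asymptotic cone]
Fix a basepoint in $E$ and a nonprincipal ultrafilter $\omega$. Let $E_\omega$ be the ultralimit of the spaces $(E,\frac1m\dist)$, with basepoint $o$. It is a $\cat(0)$ space. The space $E$ is equivariantly quasi-isometric to the marking complex of $S$ \cite{MM}, so $E_\omega$ is bi-Lipschitz equivalent to the asymptotic cone of that complex, and we identify the two as sets. An \emph{$\omega$-curve} is a sequence of curves $(c_m)$ up to agreement $\omega$-almost everywhere. We define $\omega$-multicurves and $\omega$-subsurfaces in the same way. Here subsurfaces are connected and essential, annuli and $S$ are allowed, and pairs of pants are not. An ordinary curve is regarded as a constant sequence.

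For an $\omega$-subsurface $W$, subsurface projection induces a Lipschitz map $\pi_W$ from $E_\omega$ to the asymptotic cone $M(W)$ of the marking complexes of the $W_m$. For the annulus about $c$, this is a \emph{twist coordinate} $\tau_c\colon E_\omega\to\R$, normalized so that $\tau_c(o)=0$.
\end{defn}

\begin{defn}[Product regions and twist lines]\label{def:regions}
For an $\omega$-multicurve $\sigma$, let $Q(\sigma)$ be the ultralimit of the sets of markings whose base contains $\sigma_m$. It may be empty. There are finitely many orbits of multicurves, so by Lemma~\ref{lem:centralizers} it is also the ultralimit of the sets $\Min(\sigma_m)$. Thus $Q(\sigma)$ is closed and convex, and it splits off a Euclidean factor $\R^\sigma$. Nearest-point projection to $\Min(c_m)$ commutes with the other twists in $\sigma_m$, so it maps $\Min(\sigma_m\setminus c_m)$ into $\Min(\sigma_m)$. It follows that $Q(\sigma)=\bigcap_{c\in\sigma}Q(c)$.

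The sequence $T_{c_m}^{\lfloor sm\rfloor}$ acts on $Q(c)$ as a translation $T_c^s$, and we call the orbits of this flow \emph{twist lines}. For a marking with a given curve in its base, a power of the twist about that curve changes the projection to the curve complex of its annulus by the exponent, up to bounded error, and it changes the projection to every other curve complex by a bounded amount \cite{MM}. So $T_c^s$ adds $s$ to $\tau_c$ and preserves the other twist coordinates. By the distance formula \cite[Theorem~6.12]{MM}, it also preserves $\pi_W$ for each nonannular $W$ that does not contain $c$ as a nonperipheral curve.
\end{defn}

We use two further results about subsurface projections.

\begin{thm}[Crossing curves {\cite[Theorem~4.3]{Behrstock}}]\label{thm:behrstock}
There is a constant $B$ such that for all crossing curves $c,c'$ and every marking $\mu$, at least one of the annular distances $d_c(\mu,c')$ and $d_{c'}(\mu,c)$ is at most $B$.
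\end{thm}

\begin{thm}[Retractions to trees {\cite[Theorems~3.1, 3.4 and~3.5]{BeMi}}]\label{thm:trees}
Let $W$ be an $\omega$-subsurface. Let $\mathcal T_W\subset M(W)$ be the set of points that have the same projection as $o$ to every proper $\omega$-subsurface of $W$, and let $\mathcal P_W=Q(\partial W)\cap\pi_W^{-1}(\mathcal T_W)$. Then $\mathcal T_W$ is an $\R$-tree, and there is a continuous retraction $M(W)\to\mathcal T_W$ whose composition $\Phi_W\colon E_\omega\to\mathcal T_W$ with $\pi_W$ is locally constant off the closed set $\mathcal P_W$. For an annulus, this says that $\tau_c$ is locally constant off $Q(c)$.
\end{thm}

The next lemma is where the $\cat(0)$ metric distinguishes annuli from the other subsurfaces.

\begin{lem}[Convex fibers]\label{lem:fibers}
If $W$ is not an annulus, then the fibers of the map $\pi_W\colon Q(\partial W)\to M(W)$ are convex in $E_\omega$.
\end{lem}

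\begin{proof}
First let $W$ be an ordinary subsurface. The set of markings with $\partial W$ in the base is quasi-isometric to the product of the marking complexes of $W$ and of its complement, where the complement includes the annuli about $\partial W$ \cite[Lemma~2.1]{BeMi}. A slice with fixed first coordinate is at finite Hausdorff distance from an orbit of the group of mapping classes supported off $W$. This group is commensurable with the centralizer in $\Gamma_d$ of the twists about a finite set of curves that fill $W$. By Lemma~\ref{lem:centralizers}, the slice is at finite Hausdorff distance from a convex subset of $E$. The bound is uniform, since there are finitely many orbits of subsurfaces equipped with a marking. The fibers in the statement are ultralimits of these slices, hence of convex sets.
\end{proof}

\begin{lem}[Nonannular coordinates]\label{lem:nonannular}
If $W$ is not an annulus, then $\Phi_W$ is constant on every twist line. It is also constant on every geodesic segment whose endpoints have the same image.
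\end{lem}

\begin{proof}
Take two points of $\mathcal P_W$ on a twist line for $c$. If $c$ is a nonperipheral curve in $W$, then $\tau_c$ vanishes at both points, so they coincide. Otherwise they have the same image under $\pi_W$ (Definition~\ref{def:regions}). Thus the continuous map $\Phi_W$ is constant on the part of the line in $\mathcal P_W$ and locally constant on the rest, so it is constant.

Next let $\gamma\colon[0,1]\to E_\omega$ be a geodesic with $\Phi_W(\gamma(0))=\Phi_W(\gamma(1))=x$, and suppose that $\Phi_W(\gamma(t))=y\neq x$. The times at which $\gamma$ is outside $\mathcal P_W$ form countably many intervals, so $\Phi_W\circ\gamma$ takes countably many values at these times. Choose a point $s$ in the interior of the arc $[x,y]\subset\mathcal T_W$ that is not one of those values. Since $\mathcal T_W$ is a tree, $\Phi_W\circ\gamma$ equals $s$ at some time before $t$ and at some time after $t$. At both times $\gamma$ lies in $\mathcal P_W$, and therefore in $Q(\partial W)\cap\pi_W^{-1}(s)$. By Lemma~\ref{lem:fibers}, so does $\gamma(t)$. Then $y=s$, a contradiction.
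\end{proof}

\subsection{Geodesics between twists}\label{subsec:geodesics}

\begin{defn}[Twist flats]
If $\sigma$ is an $\omega$-multicurve with $o\in Q(\sigma)$, then its \emph{twist flat} is the copy of $\R^\sigma$ through $o$. Every ordinary multicurve has a twist flat. Define
\[
\iota\colon\tw^0\to E_\omega,\qquad\iota\Bigl(\sum_{c\in\sigma}s_cv_c\Bigr)=\prod_{c\in\sigma}T_c^{s_c}\cdot o.
\]
By Theorem~\ref{thm:twists} this map is isometric on each flat, so it is $1$-Lipschitz. For $z\in E_\omega$, let $\sigma(z)$ be the set of $\omega$-curves $c$ with $\tau_c(z)\neq0$.
\end{defn}

\begin{prop}[No shortcuts]\label{prop:shortcuts}
Let $z$ lie on the geodesic between two points $p,q$ in the image of $\iota$. Then $\sigma(z)$ is an $\omega$-multicurve with $o\in Q(\sigma(z))$, and $z$ lies in its twist flat.
\end{prop}

\begin{proof}
We first show that $z\in Q(c)$ for every $c\in\sigma(z)$. Suppose that $z\notin Q(c)$. Since $Q(c)$ is convex, it misses one of the segments $[p,z]$ and $[z,q]$, say the first. By Theorem~\ref{thm:trees}, $\tau_c(z)=\tau_c(p)$. But $p$ lies in the product region of each curve at which it has a nonzero twist coordinate, and $p\notin Q(c)$. So $\tau_c(z)=0$.

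Suppose that $c,c'\in\sigma(z)$ cross, and let $\mu$ be a fixed marking. Since $z$ is represented by markings that contain $c'_m$, and $\tau_c(z)\neq0$, the distance $d_{c_m}(\mu,c'_m)$ tends to infinity along $\omega$. By symmetry so does $d_{c'_m}(\mu,c_m)$, contradicting Theorem~\ref{thm:behrstock}. Hence the members of $\sigma(z)$ are pairwise disjoint. There are at most $d-2$ of them, they form an $\omega$-multicurve, and $z\in Q(\sigma(z))$.

Translate $z$ along the factor $\R^{\sigma(z)}$ to the point $z'$ at which every twist coordinate vanishes. It suffices to show that $z'=o$. If not, choose an $\omega$-subsurface $W$ of least complexity with $\pi_W(z')\neq\pi_W(o)$. It is not an annulus. By minimality $\pi_W(z')\in\mathcal T_W$, so $\Phi_W(z')\neq\Phi_W(o)$. On the other hand, $p$ and $q$ are reached from $o$ along twist lines, and $z'$ is reached from $z$ along twist lines. Lemma~\ref{lem:nonannular} gives first $\Phi_W(p)=\Phi_W(q)=\Phi_W(o)$, and then $\Phi_W(z')=\Phi_W(z)=\Phi_W(o)$. This is a contradiction.
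\end{proof}

\begin{thm}[Theorem~\ref{main:cones}]\label{thm:cones}
The map $\iota$ is an isometry from $\tw^0$ onto a convex subset of $E_\omega$. In particular, $\tw$ is $\cat(0)$.
\end{thm}

\begin{proof}
Let $p=\iota(H)$ and $q=\iota(H')$, and let $z\in[p,q]$. Twist coordinates are continuous, so $\sigma(z)\subset\sigma(y)$ for all $y\in[p,q]$ near $z$. By Proposition~\ref{prop:shortcuts}, both $y$ and $z$ then lie in the twist flat of $\sigma(y)$. By compactness, $[p,q]$ is a concatenation of finitely many segments, each in a twist flat.

These segments involve finitely many $\omega$-curves. Choose one index $m$ at which their representatives have the same equalities, disjointness, nesting and numbers of enclosed punctures as they have $\omega$-almost everywhere, and at which the curves supporting $H$ and $H'$ are represented by themselves. Replace each breakpoint $z$ by $\sum_c\tau_c(z)\,v_{c_m}$. The result is a chain from $H$ to $H'$ in $\tw^0$, and by Theorem~\ref{thm:twists} its length is $\dist(p,q)$. Since $\iota$ is $1$-Lipschitz, this chain is a geodesic and $\iota$ preserves distances. Its image is the unique geodesic $[p,q]$, so the image of $\iota$ is convex. Thus $\tw^0$ and $\tw=\R\times\tw^0$ are $\cat(0)$.
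\end{proof}

\section{Noncrossing Partitions and Theorem~\ref{main:braids}}\label{sec:braids}

We now show that the noncrossing cone $Y$ is convex whenever $\tw$ is $\cat(0)$. The idea is to recognize the functions in $Y$ by the fact that they increase along every radial ray.

\begin{defn}[Descents]
Let $\alpha$ be an oriented simple geodesic arc in $S$, each end of which lies on a curve or goes out a cusp. A function $H\in\tw$ takes a finite sequence of values $h_1,\ldots,h_r$ along the interior of $\alpha$. Write $H(\alpha^-)=h_1$ and $H(\alpha^+)=h_r$, and define
\[
\desc_\alpha(H)=\sum_{i<r}\max(h_i-h_{i+1},0),\qquad\phi_\alpha(H)=H(\alpha^+)+\desc_\alpha(H).
\]
For an indicator function, $\phi_\alpha(\one_A)$ is the number of components of $\alpha\cap A$. Let $r_j$ be the geodesic isotopic to the radial ray from the $j^{th}$ puncture to $\infty$, and let $D_j=\desc_{r_j}$.
\end{defn}

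\begin{lem}[Zero sets]\label{lem:zero-sets}
A function $H\in\tw$ lies in $Y$ if and only if $D_j(H)=0$ for all $j$.
\end{lem}

\begin{proof}
A round curve meets $r_j$ once if it encloses the $j^{th}$ puncture, and misses it otherwise. So every $D_j$ vanishes on $Y$. Conversely, suppose that every $D_j(H)$ vanishes and that $c$ is in the support of $H$. Successive crossings of $r_j$ with $c$ go in opposite directions, so there is at most one, and there is one exactly when $c$ encloses the $j^{th}$ puncture. Such a crossing is outward, so the jump at $c$ is positive. The complement of the rays is a disk, and the inside of $c$ is a subdisk that meets its boundary only around the tips of the rays it encloses. This determines $c$ up to isotopy, and so $c$ is round.
\end{proof}

\begin{lem}[Opposite directions]\label{lem:opposite}
Suppose that $\tw_\sigma$ is $\cat(0)$, and let $\alpha$ be a component of $r_j\setminus\sigma$. If $0$ is the midpoint of $\xi$ and $\eta$ in $\tw_\sigma$, then $\phi_\alpha(\xi)+\phi_\alpha(\eta)\geq0$.
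\end{lem}

\begin{proof}
An essential simple arc in a planar hyperbolic surface determines a pair of pants. It is the geodesic representative of a regular neighborhood of the arc together with the boundary curves or cusps at its ends. Let $U$ be the piece of $\sigma$ containing $\alpha$, and let $P\subset U$ be the pair of pants determined by $\alpha$. Let
\[
b(x)=\lim_{s\to\infty}\bigl(\dist(x,-s\one_P)-s\bigr)
\]
be the Busemann function on $\tw_\sigma$ of the ray $s\mapsto-s\one_P$. It is convex, $1$-Lipschitz and positively homogeneous, so it is subadditive on each flat and $b(\xi)+b(\eta)\geq2b(0)=0$. If $x$ shares a flat with $\one_P$, then $b(x)$ is the value of $x$ on $P$. It suffices to prove that $b\leq\phi_\alpha$.

First consider an indicator function $\one_A\in\tw_\sigma$. We use induction on the number $k=\phi_\alpha(\one_A)$ of components of $\alpha\cap A$. If $k=0$, then $A\cap U$ misses $\alpha$ and contains no collar of the boundary curves or cusps at its ends. So $A$ and $P$ have disjoint interiors, and $b(\one_A)=0$.

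If $k>0$, choose a component $\alpha'$ of $\alpha\cap A$. Being geodesic, it is an essential arc in a component of $A\cap U$, and it determines a pair of pants $P'$ there. Let $A'=A\setminus P'$. The functions $\one_A$ and $\one_{A'}$ lie at distance $1$ in a common flat of $\tw_\sigma$. Up to isotopy in $U$, we obtain $A'\cap U$ from $A\cap U$ by deleting a thin neighborhood of $\alpha'$ and of the boundary curves or cusps at its ends, and then discarding any annuli and once-punctured disks. What remains meets $\alpha$ in at most $k-1$ arcs. Straightening its boundary to geodesics does not add crossings with $\alpha$ or change the values at the two ends of $\alpha$. Therefore $\phi_\alpha(\one_{A'})\leq k-1$, and by induction $b(\one_A)\leq1+b(\one_{A'})\leq k$.

Finally, let $x\in\tw_\sigma$ take the values $s_0<\cdots<s_r$, and let $A_i=\{x\geq s_i\}$. Then $x=s_0+\sum_{i\geq1}(s_i-s_{i-1})\one_{A_i}$, with all terms in one flat. Hence
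\[
b(x)\leq s_0+\sum_{i\geq1}(s_i-s_{i-1})\,\phi_\alpha(\one_{A_i})=\phi_\alpha(x).\qedhere
\]
\end{proof}

\begin{prop}[Convexity]\label{prop:convex}
If $\tw$ is $\cat(0)$, then each $D_j$ is a convex function and $Y$ is $\cat(0)$.
\end{prop}

\begin{proof}
A geodesic is a chain (Lemma~\ref{lem:local}), and $D_j$ is convex and piecewise linear on each flat. So we only need to check convexity at a breakpoint $H$. Let $\sigma$ be the support of $H$. For small $\epsilon>0$, the two points of the geodesic at distance $\epsilon$ from $H$ are $H+\epsilon\xi$ and $H+\epsilon\eta$, where $\xi,\eta\in\tw_\sigma$ have midpoint $0$.

The jumps of $H$ across $\sigma$ are nonzero, so their signs do not change under a small perturbation. Thus for $x=\xi$ or $\eta$,
\[
D_j(H+\epsilon x)-D_j(H)=\epsilon\sum_\alpha\bigl(\desc_\alpha(x)-e_\alpha^-\,x(\alpha^-)+e_\alpha^+\,x(\alpha^+)\bigr).
\]
Here $\alpha$ runs over the components of $r_j\setminus\sigma$. The number $e_\alpha^-$ is $1$ if $H$ drops as $r_j$ enters $\alpha$, the number $e_\alpha^+$ is $1$ if $H$ drops as $r_j$ leaves $\alpha$, and they are $0$ otherwise. There are four cases for the term indexed by $\alpha$.
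\[
\begin{array}{c|cccc}
(e_\alpha^-,e_\alpha^+)&(0,0)&(1,1)&(0,1)&(1,0)\\ \hline
\text{term}&\desc_\alpha(x)&\desc_\alpha(-x)&\phi_\alpha(x)&\phi_\alpha(-x)
\end{array}
\]
In the first two cases the term is nonnegative. In the last two, the terms for $\xi$ and $\eta$ have a nonnegative sum by Lemma~\ref{lem:opposite}, since $x\mapsto-x$ is an isometry of $\tw_\sigma$. Therefore $D_j(H+\epsilon\xi)+D_j(H+\epsilon\eta)\geq2D_j(H)$, and $D_j$ is convex.

By Lemma~\ref{lem:zero-sets}, $Y$ is the common zero set of nonnegative convex functions, so it is a convex subset of $\tw$. Because geodesics are chains, the metric it inherits is its own length metric.
\end{proof}

We can now prove Theorem~\ref{main:braids}, with the twist cone added to the list.

\begin{thm}[Theorem~\ref{main:braids}]\label{thm:braids}
For each $d\geq4$ the following are equivalent, and for $d\leq3$ the first three are true.
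\begin{enumerate}
\item The braid group $\braid_d$ is a $\cat(0)$ group.
\item The dual braid complex $K_d$ with the orthoscheme metric is locally $\cat(0)$.
\item The orthoscheme complex $|\ncpart_d|$ is $\cat(0)$.
\item The twist cone of the plane with $d$ punctures is $\cat(0)$.
\end{enumerate}
If they hold for $d$, then \textup{(1)--(3)} hold for every smaller number of strands.
\end{thm}

\begin{proof}
Brady and McCammond proved that $|\ncpart_d|$ is $\cat(0)$ if the diagonal links $L_m$ are $\cat(1)$ for all $m\leq d$ \cite[Lemma~5.8 and Theorem~5.10]{BrMc}, and that $K_d$ is locally $\cat(0)$ if $|\ncpart_m|$ is $\cat(0)$ for all $m\leq d$ \cite[Proposition~8.3]{BrMc}. Their results include the cases $d\leq3$. For $m<d$, the lattice $\ncpart_m$ is a lower interval in $\ncpart_d$, so $L_m$ is the link of a simplex in $L_d$. Links in $\cat(0)$ and $\cat(1)$ complexes are $\cat(1)$. Consequently (3) holds if and only if $L_d$ is $\cat(1)$, in which case (2) holds, as do (2) and (3) for every smaller number of strands. The Cartan--Hadamard theorem shows that (2) implies (1).

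Suppose that $\braid_d$ acts geometrically on a $\cat(0)$ space. The minimal set of the central full twist is invariant and splits as $E\times\R$, and $\Gamma_d$ acts geometrically on $E$ \cite[II.6.8 and II.6.10]{BH}. Theorem~\ref{thm:cones} now shows that (1) implies (4).

Finally, if (4) holds, then $Y$ is $\cat(0)$ by Proposition~\ref{prop:convex}. Since $Y$ is the product of $\R$ and the Euclidean cone over $L_d$ (Definition~\ref{def:nc-cone}), Berestovskii's theorem \cite[II.3.14]{BH} shows that $L_d$ is $\cat(1)$. So (4) implies (3).
\end{proof}

\end{document}
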